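\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}

\begin{document}

\title{$U$-max-Statistics, One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    In 2007, W.~Lao and M.~Mayer gave a Poisson approximation, with an
    explicit error bound, for the largest value of a symmetric kernel
    over all sets of $k$ points from a random sample. They derived it
    from a theorem proved by the Stein--Chen method. We obtain the same
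    bound by letting the sample grow one point at a time, using only
    independence, the union bound and the inequality $1+x\leq e^x$. The
    proof also shows that each of the two error terms is needed on one
    side only. The diameter of a random sample serves as an example.
\end{abstract}

\section{Introduction}

$U$-max-statistics arise when the average in Hoeffding's $U$-statistics
\cite{hoeffding} is replaced by a maximum. For i.i.d.\ random elements
$\xi_1,\xi_2,\dots$ of a measurable space $\mathcal S$ and a symmetric
measurable kernel $h\colon\mathcal S^k\to\R$, the $U$-max-statistic of
degree $k$ is
\begin{displaymath}
    H_n=\max_{1\leq i_1<\dots<i_k\leq n}h(\xi_{i_1},\dots,\xi_{i_k}).
\end{displaymath}
The main theorem of Lao and Mayer \cite[Th.~2.1]{laomayer} bounds the
distance between $\Prob{H_n\leq z}$ and $e^{-\lambda}$, where $\lambda$
is the expected number of kernel values above $z$. Their limit laws all
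rest on it, and so does later work on random polygons and polytopes,
see e.g.\ \cite{koroleva, nikitin, simarova}.

Lao and Mayer deduce the bound from Theorem~2.N of Barbour et al.\
\cite{bhj}, see also Arratia et al.\ \cite{agg}. On this route one
solves the Stein equation of the Poisson law, estimates the increments
of the solution, and expands the equation over the dependence
neighborhoods. The reward is an approximation for the whole law of the
number of exceedances, which is more than the distribution of $H_n$
requires. For the probability that none of several dependent events
occurs, Dubickas \cite{dubickas} and Isaev et al.\ \cite{isaev} gave
elementary bounds by induction over the events. These compare the
probability with a product rather than with $e^{-\lambda}$.

The aim of this note is a short direct proof of the theorem of Lao and
Mayer, with its exact constants. As in the classical solution of the
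birthday problem, we ask how much $q_m=\Prob{H_m\leq z}$ decreases when
the $m$-th point is added. If $\delta_m$ is the expected number of new
exceedances, the answer is
\begin{displaymath}
    \delta_m(q_{m-1}-c)\leq q_{m-1}-q_m\leq\delta_m(q_m+b),
\end{displaymath}
where $b$ and $c$ are the two error terms of the theorem. It matters
that $q_{m-1}$ stands on the left and $q_m$ on the right, because then
both inequalities can be iterated with $1+x\leq e^x$ and no remainder
has to be estimated. Section~2 contains the complete proof, which uses
no outside result. Section~3 applies the theorem to the largest
interpoint distance in the unit ball.

\section{Poisson approximation for $U$-max-statistics}

Empty sums are zero, and $\binom{m}{j}=0$ for $j>m$. We drop the
indices $n$ and $z$ from the notation of \cite{laomayer}.

\begin{theorem}\label{th:main}
    Fix $n\geq k\geq1$ and $z\in\R$. Let
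    $p=\Prob{h(\xi_1,\dots,\xi_k)>z}$ and $\lambda=\binom nk p$. For
    $1\leq r\leq k-1$ let
    \begin{displaymath}
        \tau(r)=p^{-1}\Prob{h(\xi_1,\dots,\xi_k)>z,\
        h(\xi_{k-r+1},\dots,\xi_{2k-r})>z},
    \end{displaymath}
    with $\tau(r)=0$ if $p=0$, and set
    \begin{displaymath}
        b=p\left[\binom nk-\binom{n-k}{k}\right],\qquad
        c=\sum_{r=1}^{k-1}\binom kr\binom{n-k}{k-r}\tau(r).
    \end{displaymath}
    Then
    \begin{equation}\label{eq:main}
        -(1-e^{-\lambda})\,b\;\leq\;\Prob{H_n\leq z}-e^{-\lambda}
        \;\leq\;(1-e^{-\lambda})\,c.
    \end{equation}
\end{theorem}

\begin{remark}
    Theorem~2.1 of \cite{laomayer} is the assertion
    \begin{displaymath}
        \big|\Prob{H_n\leq z}-e^{-\lambda}\big|
        \leq(1-e^{-\lambda})(b+c)
    \end{displaymath}
    under the same hypotheses. It is contained in (\ref{eq:main}),
    which allows $\max\{b,c\}$ in place of $b+c$.
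\end{remark}

If $k$ is fixed and $\lambda$ has a finite positive limit as
$n\to\infty$, then $p$ is of exact order $n^{-k}$. Hence
$b=\O(n^{-1})$ and $c=\O\big(\sum_r n^{2k-r}p\,\tau(r)\big)$. This gives
the limit law of Silverman and Brown \cite{silverman}, under the weaker
conditions noted in \cite[Remark~4]{laomayer}.

\begin{corollary}\label{co:sb}
    Let $z=z_n$ be such that $\lambda\to\lambda_0\in(0,\infty)$ and
    $n^{2k-r}p\,\tau(r)\to0$ for $r=1,\dots,k-1$. Then
    $\Prob{H_n\leq z_n}\to e^{-\lambda_0}$.
\end{corollary}

We turn to the proof of Theorem~\ref{th:main}. A \emph{$k$-set} is a
subset of $\{1,\dots,n\}$ with $k$ elements. For a $k$-set $I$, let
$A_I$ be the event that the value of $h$ at the points $\xi_i$,
$i\in I$, exceeds $z$. Exactly $\binom kr\binom{n-k}{k-r}$ of the
$k$-sets share $r$ elements with $I$, and $\binom{n-k}{k}$ share none.
So for every $I$, with $K$ running over $k$-sets,
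\begin{equation}\label{eq:count}
    \sum_{K\cap I\neq\emptyset}\P(A_K)=b,\qquad
    \sum_{K\cap I\neq\emptyset,\;K\neq I}\P(A_I\cap A_K)=pc.
\end{equation}
Put $q_m=\Prob{H_m\leq z}$, where $H_m=-\infty$ for $m<k$. The sequence
$q_m$ is non-increasing and $q_{k-1}=1$.

\begin{lemma}\label{le:step}
    For $k\leq m\leq n$ and $\delta_m=\binom{m-1}{k-1}p$,
    \begin{displaymath}
        \delta_m(q_{m-1}-c)\leq q_{m-1}-q_m\leq\delta_m(q_m+b).
    \end{displaymath}
\end{lemma}

\begin{proof}
    The middle term is the probability of $R=\{H_{m-1}\leq z<H_m\}$.
    Let $I$ range over the $\binom{m-1}{k-1}$ $k$-sets with largest
    element $m$, and let $B_I$ be the event that no $A_K$ with
    $K\subset\{1,\dots,m\}\setminus I$ occurs. This event concerns
    $m-k$ points which do not enter $A_I$, so
    \begin{displaymath}
        \P(B_I)=q_{m-k},\qquad \P(A_I\cap B_I)=p\,q_{m-k}.
    \end{displaymath}

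    On $R$, some $A_I$ and all $B_I$ occur, hence
    $\P(R)\leq\delta_mq_{m-k}$. On $B_I$, either $H_m\leq z$ or some
    $A_K$ with $K\cap I\neq\emptyset$ occurs, hence
    $q_{m-k}\leq q_m+b$ by (\ref{eq:count}). This proves the right
    inequality.

    Now remove from $A_I\cap B_I$ all $A_K$ with
    $K\cap I\neq\emptyset$ and $K\neq I$. By (\ref{eq:count}), the
    remaining event has probability at least
    $p(q_{m-k}-c)\geq p(q_{m-1}-c)$. On it, $I$ is the only $k$-set in
    $\{1,\dots,m\}$ with an exceedance. The remaining events are
    therefore disjoint subsets of $R$, and summing over $I$ proves the
    left inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Sorting the $k$-sets by their largest element shows that
    $\delta_k+\dots+\delta_n=\lambda$. By Lemma~\ref{le:step},
    \begin{displaymath}
        q_{m-1}+b\leq(1+\delta_m)(q_m+b)\leq e^{\delta_m}(q_m+b).
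    \end{displaymath}
    Iterating over $m=k,\dots,n$ gives $1+b\leq e^{\lambda}(q_n+b)$,
    which is the lower bound in (\ref{eq:main}).

    If $q_n\leq c$, the upper bound holds because
    $q_n-e^{-\lambda}\leq(1-e^{-\lambda})q_n$. Otherwise $q_m>c$ for
    all $m\leq n$, and by Lemma~\ref{le:step},
    \begin{displaymath}
        q_m-c\leq(1-\delta_m)(q_{m-1}-c)\leq e^{-\delta_m}(q_{m-1}-c).
    \end{displaymath}
    Iterating gives $q_n-c\leq e^{-\lambda}(1-c)$, which is the upper
    bound.
\end{proof}

The closest earlier argument known to us is that of Isaev et al.\
\cite[Th.~2.1 and Sec.~3]{isaev}, which extends \cite{dubickas}.
Treating the distant events by independence and the neighboring ones by
a union bound is common to their proof and ours, and goes back to the
local lemma of Erd\H{o}s and Lov\'asz \cite{erdos}. Their bound also
has a maximum of two error terms instead of a sum. They add one event
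at a time and carry weighted sums of errors through two inductions. In
the present setting this approximates $q_n$ by $(1-p)^{\binom nk}$,
which still has to be compared with $e^{-\lambda}$. The proof above
differs in two respects. Adding a point instead of an event gives a
recursion in the distribution functions $q_m$ themselves. Bounding the
decrement from above in terms of $q_m$ instead of $q_{m-1}$ produces the
factor $1+\delta_m$, so that the exponential and the constants of
\cite{laomayer} appear directly.

\section{Largest interpoint distance}

For spherically symmetric samples in the unit ball of $\R^d$, the limit
law of the diameter
\begin{displaymath}
    H_n=\max_{1\leq i<j\leq n}\|\xi_i-\xi_j\|
\end{displaymath}
was found by Mayer and Molchanov \cite{mayer}. Lao and Mayer
\cite[Th.~3.1]{laomayer} allowed non-uniform directions. To illustrate
Theorem~\ref{th:main}, we derive their law for directions with a
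square-integrable density. Write $\mu$ for the surface measure on the
unit sphere $\Sphere$, $d\geq2$, and put $\rho=(d-1)/2$.

\begin{theorem}\label{th:diam}
    Let $\xi_i=(1-\eta_i)U_i$, where $\eta_i\in[0,1]$ and
    $U_i\in\Sphere$ form two independent i.i.d.\ sequences. Suppose
    that $F(s)=\Prob{\eta_1\leq s}\sim as^\alpha$ as $s\downarrow0$,
    with $a>0$ and $\alpha\geq0$, and that $U_1$ has a density
    $f\in L^2(\mu)$ with $\kappa=\int f(x)f(-x)\,\mu(dx)>0$. Set
    \begin{displaymath}
        \gamma=\rho+2\alpha,\qquad
        \sigma=\frac{(4\pi)^\rho\kappa\,a^2\,\Gamma(\alpha+1)^2}
        {\Gamma(\gamma+1)}.
    \end{displaymath}
    Then $\Prob{n^{2/\gamma}(2-H_n)\leq t}\to1-\exp\{-\sigma t^\gamma/2\}$
    for every $t>0$.
\end{theorem}

\begin{remark}
    The statement in \cite{laomayer} asks only for $0<\kappa<\infty$,
    but this is not enough. Take $d=2$ and $\eta_i=0$, so that
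    $2/\gamma=4$. As a function of the angle $\varphi\in[0,2\pi)$, let
    $f$ be a constant multiple of $\varphi^{-3/4}$ on $(0,1)$, of
    $(\pi-\varphi)^{-3/4}$ on $(\pi-1,\pi)$, and of $1$ elsewhere. The
    density is constant opposite to both singular arcs, hence
    $0<\kappa<\infty$. The arcs $(0,n^{-3})$ and $(\pi-n^{-3},\pi)$
    have probability of order $n^{-3/4}$, so with probability tending
    to one both contain a sample point. In that case
    $2-H_n\leq2-2\cos(n^{-3})\leq n^{-6}$. Thus $n^4(2-H_n)\to0$ in
    probability.
\end{remark}

The tail estimate below uses Karamata's Tauberian theorem
\cite[Sec.~XIII.5]{feller}: for a random variable $Y\geq0$ and constants
$C>0$ and $\beta\geq0$, one has $\Prob{Y\leq s}\sim Cs^\beta$ as
$s\downarrow0$ if and only if
$\E e^{-uY}\sim C\,\Gamma(\beta+1)u^{-\beta}$ as $u\to\infty$.

\begin{lemma}\label{le:diam}
    In the setting of Theorem~\ref{th:diam}, let
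    $D_{ij}=2-\|\xi_i-\xi_j\|$. As $s\downarrow0$,
    \begin{displaymath}
        \Prob{D_{12}<s}\sim\sigma s^\gamma,\qquad
        \Prob{D_{12}<s,\ D_{13}<s}=o(s^{3\gamma/2}).
    \end{displaymath}
\end{lemma}

\begin{proof}
    Put $r_i=1-\eta_i$, $W=\|U_1+U_2\|^2/4$ and $X=\eta_1+\eta_2+W$.
    Since $(r_1+r_2)^2-\|\xi_1-\xi_2\|^2=4r_1r_2W$, we have for
    $r_1+r_2>0$
    \begin{displaymath}
        D_{12}=\eta_1+\eta_2+\theta W,\qquad
        \theta=\frac{4r_1r_2}{r_1+r_2+\|\xi_1-\xi_2\|}.
    \end{displaymath}
    When either $D_{12}$ or $X$ tends to $0$, the factor $\theta$ tends
    to $1$ uniformly. So for each $\varepsilon\in(0,1)$ and all small
    $s$,
    \begin{equation}\label{eq:sandwich}
        \{X\leq(1-\varepsilon)s\}\subset\{D_{12}<s\}
        \subset\{X\leq(1+\varepsilon)s\}.
    \end{equation}

    The function $g_s(x)=\Prob{\|x+U_2\|^2\leq4s}$ is the integral of
    $f$ over a cap with center $-x$ and measure
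    $v(s)\sim(4\pi s)^\rho/\Gamma(\rho+1)$. Averaging over such caps is
    a contraction of $L^2(\mu)$, and the averages of a continuous
    function converge uniformly to it. Hence $g_s/v(s)\to f(-\,\cdot)$
    in $L^2(\mu)$ and
    \begin{displaymath}
        \Prob{W\leq s}=\int fg_s\,d\mu\sim\kappa v(s).
    \end{displaymath}
    The three summands of $X$ are independent. Karamata's theorem,
    applied to each of them, gives
    $\E e^{-uX}\sim\sigma\Gamma(\gamma+1)u^{-\gamma}$, and applied to
    $X$ it gives $\Prob{X\leq s}\sim\sigma s^\gamma$. The first claim
    follows from (\ref{eq:sandwich}).

    The integral of $f^2$ over a cap tends to $0$ with the measure of
    the cap, uniformly in the center. So $\sup g_s=o(s^{\rho/2})$ by
    the Cauchy--Schwarz inequality. For small $s$, the event
    $D_{12}<s$ forces $\eta_1,\eta_2\leq s$ and $W\leq2s$, and
    conditioning on $U_1$ yields
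    \begin{align}
        \Prob{D_{12}<s,\ D_{13}<s}
        &\leq F(s)^3\int fg_{2s}^2\,d\mu\nonumber\\
        &\leq F(s)^3\,\Prob{W\leq2s}\sup g_{2s}.\label{eq:overlap}
    \end{align}
    The last expression is $o(s^{3\alpha+3\rho/2})=o(s^{3\gamma/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diam}]
    Take $s=tn^{-2/\gamma}$ and $z_n=2-s$. By Lemma~\ref{le:diam},
    $\lambda\to\sigma t^\gamma/2$ and $n^3p\,\tau(1)\to0$.
    Corollary~\ref{co:sb} gives
    $\Prob{n^{2/\gamma}(2-H_n)\geq t}\to\exp\{-\sigma t^\gamma/2\}$,
    and this limit is continuous in $t$.
\end{proof}

If $f$ is bounded, then $\sup g_{2s}=\O(s^\rho)$ in (\ref{eq:overlap}).
Theorem~\ref{th:main} then gives
$\Prob{H_n\leq z_n}-e^{-\lambda}=\O(n^{-(d-1)/(d-1+4\alpha)})$, the order
stated in \cite{laomayer}. How fast $\lambda$ itself converges depends
on finer properties of $F$ and $f$.

\end{document}
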